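\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\s}{{\ast}}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Lk}{Lk}

\title{Bracketings and the category of noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa proved that the classifying space of his category of noncrossing partitions is locally $CAT(0)$ and is a $K(\pi,1)$ for Loday's ``Stasheff group''. We give a short, self-contained proof. Morphisms are written as bracketings, so that composing means adding brackets. The link condition at all vertices then reduces to one fact: a set of arrows on a line extends to a binary tree exactly when the arrows, shortened slightly at their heads, do not cross. We also show that the faithful group functor required in Igusa's criterion for ``cubical categories'' is never needed.
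\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Loday \cite{Loday} introduced the ``Stasheff group'' together with a space obtained by identifying faces of an associahedron. This group is the ``picture group'' \cite{ITW} of the linearly oriented quiver of type $A$. To show that the space is aspherical, Igusa \cite{Igusa} realized it as the classifying space of a category $\NP(n)$ whose objects are the noncrossing partitions \cite{Kreweras} of $\{1,\dots,n\}$. Our aim is a simpler proof of his main theorem.

\begin{thm}[Igusa]\label{main}
For every $n\ge1$ the classifying space $B\NP(n)$ is a locally $CAT(0)$ cube complex. It is a $K(\pi,1)$ for the picture group $G(A_{n-1})$.
\end{thm}

As in \cite{Igusa}, the geometric input is Gromov's link condition \cite{Gromov}. A \emph{cube complex} is a space obtained from Euclidean unit cubes by identifying faces isometrically. Two cubes are allowed to meet in several faces. A simplicial complex is \emph{flag} if every finite set of pairwise adjacent vertices is a simplex.

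\begin{thm}[Gromov]\label{Gromov}
If all vertex links of a cube complex are flag simplicial complexes, then it is locally $CAT(0)$, and the universal cover of each component is $CAT(0)$, hence contractible.
\end{thm}

See \cite[II.5.20, II.4.1, II.1.5]{BH} for the finite dimensional case, which is all that Theorem \ref{main} requires, and the appendices of \cite{Leary} for the general case. The only other result needed for Theorem \ref{main} is that the associahedron is a convex polytope. We use it to compute the fundamental group.

The original proof has two long steps. The first is a case analysis of edges between parts of an arbitrary noncrossing partition. It shows that composition is well defined and that the last factors of a morphism are subject only to pairwise conditions. The second is the construction of a faithful functor to a group of unipotent matrices. Later proofs of the $CAT(0)$ statement treat more categories and use representation theory. Igusa and Todorov \cite{IT22} obtain the pairwise conditions from a theorem of Speyer and Thomas \cite{ST}, and Hanson and Igusa \cite{HI} obtain them from a model for $2$-simple minded collections. Both papers construct faithful functors to picture groups. B{\o}rve \cite{Borve} constructs faithful functors by means of Hall algebras.

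Here the second step disappears, and the first is reduced to Lemma \ref{segments}, which concerns only the partition into singletons.

Several ingredients are borrowed. Chapoton and Nadeau \cite{CN} described $\NP(n)$ in terms of plane trees, and a bracketing is a Schr\"oder tree written on one line. So no novelty is claimed for the model in Section 1 or for its equivalence with the original definition. The pairwise characterization of binary trees, and the idea of proving it by removing the root, come from \cite[Theorem 2.2]{Igusa}. The cubes, their links and the cell structure in Section 4 are also from \cite{Igusa}. Gromov's condition has been checked for related complexes in \cite{DJS} and \cite{IKLPR}. What we add is the reduction to one vertex, the single crossing condition which replaces the list of cases in \cite[Definition 2.1]{Igusa}, and the removal of the group functor. No result of these papers is assumed.

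The paper is arranged in five sections. In Section 1 we define $\NP(n)$ using bracketings. In Section 2 we attach a set of edges to each morphism and prove that these sets are characterized pairwise. In Section 3 we prove the criterion for cubical categories and apply it to $\NP(n)$. In Section 4 we read off the fundamental group. In Section 5 we verify that our category is isomorphic to the one in \cite{Igusa}.

\section{Noncrossing partitions and bracketings}

\subsection{Noncrossing partitions}

Let $V=\{1,\dots,n\}$. Two disjoint subsets of $V$ \emph{cross} if there are $a<b<c<d$ with $a,c$ in one of them and $b,d$ in the other. A partition of a subset of $V$ is \emph{noncrossing} if no two of its parts cross. We write $\Omega$ for the partition of $V$ into singletons.

The \emph{support} of a nonempty set $B\subseteq V$ is its convex hull in $\RR$. The \emph{gaps} of $B$ are the $|B|+1$ components of $\RR\setminus B$. A part of a noncrossing partition is \emph{maximal} if it is not contained in the support of another part.

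\subsection{Bracketings}

The \emph{word} of a nonempty subset $W=\{w_1<\dots<w_m\}$ of $V$ is
\[
	\s\,w_1\,\s\,w_2\,\s\cdots\s\,w_m\,\s .
\]
It has one star for each gap of $W$. One should think of the stars as variables and of the numbers as operation symbols.

\begin{defn}
A \emph{bracket} is a string of consecutive letters of this word which begins and ends with a star and contains at least one number. Two brackets are \emph{compatible} if they are nested or disjoint. (Disjoint brackets do not share a star.) A \emph{bracketing} of $W$ is a set of pairwise compatible brackets which includes the whole word. The whole word is the \emph{outer} bracket and the others are \emph{inner}.

In a bracketing, the \emph{children} of a bracket $\beta$ are the maximal brackets properly contained in $\beta$. The \emph{core} of $\beta$ is the set of numbers which lie in $\beta$ but in none of its children.
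\end{defn}

The children of $\beta$ are disjoint, and replacing each of them by a star turns $\beta$ into the word of its core $B=\{b_1<\dots<b_k\}$. Thus
\begin{equation}\label{decomp}
	\beta=y_0\,b_1\,y_1\cdots b_k\,y_k,\qquad k\ge1,
\end{equation}
where each $y_i$ is a star or a child of $\beta$.

\begin{lem}\label{recursion}
{\rm(a)} The cores of a bracketing of $W$ form a noncrossing partition of $W$.

{\rm(b)} Let $\cQ$ be a noncrossing partition of $W$. A bracketing whose set of cores is $\cQ$ amounts to a maximal part $B$ of $\cQ$, which is the outer core, together with, for each gap $I$ of $B$ meeting $W$, a bracketing of $W\cap I$ whose cores are the parts of $\cQ$ in $I$. At least one such bracketing exists.
\end{lem}

\begin{proof}
(a) Each number lies in a unique smallest bracket, so the cores partition $W$. Of two distinct brackets one, say $\beta$, does not contain the other, $\beta'$. Then $\beta$ contains no element of the core $B'$ of $\beta'$. So the support of the core of $\beta$ misses $B'$, and the two cores do not cross.

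(b) By \eqref{decomp}, a bracketing with outer core $B$ amounts to a bracketing of each nonempty $W\cap I$. So we must show that a part $B$ is maximal if and only if every other part $C$ lies in a single gap of $B$. If $B$ lies in the support of $C$, then $C$ meets the first and last gaps of $B$. Conversely, if $C$ meets two gaps, then $c<b<c'$ for some $b\in B$ and $c,c'\in C$. Since $B,C$ do not cross, all of $B$ lies between $c$ and $c'$. Existence follows by induction on $|W|$, because the part containing $\min W$ is maximal.
\end{proof}

\subsection{Bracketings as morphisms}

Let $\cP,\cQ$ be noncrossing partitions of $V$. A \emph{bracket over $\cP$} is a bracket in the word of some part of $\cP$. Brackets in different words count as disjoint.

\begin{defn}
A \emph{morphism} $f:\cP\to\cQ$ is a choice of bracketing for each part of $\cP$ such that the set of all cores is $\cQ$. We regard $f$ as a set of brackets over $\cP$. Its \emph{rank} is its number of inner brackets, which is $|\cQ|-|\cP|$.
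\end{defn}

By Lemma \ref{recursion}, every choice of bracketings of the parts of $\cP$ is a morphism to some $\cQ$, and a morphism $\cP\to\cQ$ exists whenever $\cQ$ refines $\cP$.

\subsection{Composition}

Let $f:\cP\to\cQ$, let $B\in\cQ$, and let $\beta\in f$ be the bracket with core $B$. Substituting the strings $y_0,\dots,y_k$ of \eqref{decomp} for the stars of the word of $B$ turns each substring $\gamma$ of that word into a substring $f^*\gamma$ of $\beta$. For $g:\cQ\to\cR$ we put
\[
	g\circ f=\{f^*\gamma:\gamma\in g\}.
\]
The outer brackets of $g$ give the brackets of $f$. So $g\circ f$ is obtained by adding brackets to $f$.

\begin{eg}\label{example}
We mark inner brackets by parentheses. The bracketing $f=\s1(\s2\s3\s)4\s5\s$ has cores $\{1,4,5\}$ and $\{2,3\}$. If $g$ consists of $(\s1\s4\s)5\s$ and $\s2(\s3\s)$, then
\[
	g\circ f=(\s1(\s2(\s3\s))4\s)5\s .
\]
\end{eg}

\begin{prop}\label{composition}
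This composition makes the noncrossing partitions of $V$ into a category $\NP(n)$. For $f:\cP\to\cQ$, the map $g\mapsto g\circ f$ is an isomorphism from the poset of morphisms with source $\cQ$, ordered by inclusion, to the poset of morphisms with source $\cP$ which contain $f$.
\end{prop}

\begin{proof}
Let $\delta$ be a bracket over $\cP$ compatible with every element of $f$, and let $\beta\in f$ be the smallest bracket containing it. In \eqref{decomp} no $y_i$ contains $\delta$, so $\delta$ contains or misses each $y_i$. Hence $\delta=y_p\,b_{p+1}\cdots b_q\,y_q$ with $p<q$. Conversely, such a string is compatible with every element of $f$, and $\beta$ is the smallest one containing it. So $f^*$ is a bijection from the brackets over $\cQ$ to the brackets over $\cP$ compatible with $f$.

Brackets $\gamma,\gamma'$ over $\cQ$ are compatible if and only if $f^*\gamma,f^*\gamma'$ are. This is clear if they lie in the same word. Otherwise their words correspond to distinct $\beta,\beta'\in f$. Either these are disjoint or one of them, say $\beta'$, lies in a string $y_i$ of the other. So $f^*\gamma$ contains or misses $f^*\gamma'$. This gives the isomorphism of posets.

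Now let $g:\cQ\to\cR$, and let $\gamma\in g$ lie in the word of $B$, the core of $\beta\in f$. Write $\gamma=z_0\,c_1\cdots c_\ell\,z_\ell$ as in \eqref{decomp}. Then
\begin{equation}\label{expanded}
	f^*\gamma=(f^*z_0)\,c_1\,(f^*z_1)\cdots c_\ell\,(f^*z_\ell),
\end{equation}
and each $f^*z_i$ is a star or a bracket of $g\circ f$. No smaller bracket of $g\circ f$ contains a $c_i$. Indeed, $\gamma$ is the smallest bracket of $g$ containing $c_i$, and a bracket coming from another word either contains all of $\beta$ or contains no element of $B$. So \eqref{expanded} is the decomposition \eqref{decomp} of $f^*\gamma$ in $g\circ f$. It follows that $g\circ f$ has target $\cR$ and that $(g\circ f)^*=f^*g^*$, which gives associativity. The identities are the morphisms without inner brackets.
\end{proof}

\section{Compatibility of edges}

Seen from its source, a morphism is a set of brackets subject to pairwise conditions. In this section we show that, seen from its target, it is a set of edges subject to pairwise conditions.

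\subsection{The edges of a morphism}

\begin{defn}
For $f:\cP\to\cQ$, let $E(f)$ be the set of arrows $A\to B$ between parts of $\cQ$ such that the bracket with core $A$ is a child of the bracket with core $B$. Arrows which occur in some such set are called \emph{edges on $\cQ$}. A set of edges on $\cQ$ is \emph{compatible} if it equals $E(f)$ for some morphism $f$ with target $\cQ$.
\end{defn}

Thus $E(f)$ is a rooted forest on $\cQ$, with one tree for each part of $\cP$.

If $A\to B$ is an edge on $\cQ$ then, by \eqref{decomp}, $A$ lies in one gap of $B$. So it singles out a star in the word of $B$. Given $g:\cQ\to\cR$, we define
\[
	\mu_g(A\to B)=(A'\to B'),
\]
where $A'$ is the core of the outer bracket of $g$ on $A$, and $B'$ is the core of the smallest bracket of $g$ containing that star. Since $A'\subseteq A$ and $B'\subseteq B$, the map $\mu_g$ is injective and its image is disjoint from $E(g)$. In Example \ref{example} it sends $\{2,3\}\to\{1,4,5\}$ to $\{2\}\to\{1,4\}$.

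\begin{lem}\label{edges}
{\rm(a)} A morphism $f$ is determined by its target and $E(f)$.

{\rm(b)} $E(g\circ f)=E(g)\sqcup\mu_gE(f)$.

{\rm(c)} For any morphism $u$, sending a factorization $u=g\circ f$ to $E(g)$ is a bijection from the factorizations of $u$ to the subsets of $E(u)$. In particular, subsets of compatible sets are compatible.
\end{lem}

\begin{proof}
(a) Each part of the source is the union of the vertices of a tree in $E(f)$. The numbers in the bracket with core $B$ are those in $B$ and its descendants.

(b) By \eqref{expanded}, a child $f^*z_i$ of $f^*\gamma$ arises in one of two ways. Either $z_i$ is a child of $\gamma$, or $z_i$ is a star which $f^*$ replaces by an inner bracket of $f$. Children of the first kind give the edges in $E(g)$, and children of the second kind give those in $\mu_gE(f)$.

(c) By Proposition \ref{composition}, a factorization amounts to an arbitrary choice of the inner brackets of $u$ which belong to $f$. By the proof of (b), $E(g)$ consists of the edges of $u$ which start at the cores of the remaining inner brackets.
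\end{proof}

\begin{thm}\label{pairwise}
Every pairwise compatible set of edges on a noncrossing partition $\cQ$ of $V$ is compatible.
\end{thm}

The proof rests on a lemma about binary trees.

\subsection{Binary trees as noncrossing sets of segments}

A \emph{binary tree} on a nonempty finite ordered set is obtained by choosing a root $r$, choosing binary trees on the elements to the left of $r$ and on those to the right of $r$, and adding an arrow from each of their roots to $r$. An empty side is skipped. We identify a tree with its set of arrows.

For distinct integers $a,b$, the \emph{segment} of the arrow $a\to b$ is the closed interval
\[
	[a,\,b-\tfrac13]\quad\text{if }a<b,\qquad\qquad [b+\tfrac13,\,a]\quad\text{if }a>b.
\]
Two segments are \emph{noncrossing} if they are disjoint or one lies in the interior of the other. A set of arrows is \emph{noncrossing} if its segments are pairwise noncrossing. See Figure \ref{figure}.

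\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.85]
\node (v1) at (1,1.6) {1};
\node (v2) at (2,-.2) {2};
\node (v3) at (3,.8) {3};
\node (v4) at (4,-.2) {4};
\node (v5) at (5,2.4) {5};
\node (v6) at (6,1.4) {6};
\foreach \a/\b in {v1/v5,v6/v5,v3/v1,v2/v3,v4/v3} \draw[thick,->] (\a)--(\b);
\begin{scope}[xshift=7.5cm]
\foreach \x in {1,...,6} {\draw[gray,dotted] (\x,.1)--(\x,2.4); \node at (\x,-.2) {\x};}
\draw[very thick,->] (1,2)--(4.67,2);
\draw[very thick,->] (6,2)--(5.33,2);
\draw[very thick,->] (3,1.3)--(1.33,1.3);
\draw[very thick,->] (2,.6)--(2.67,.6);
\draw[very thick,->] (4,.6)--(3.33,.6);
\end{scope}
\end{tikzpicture}
\caption{A binary tree and its segments. The root lies in no segment.}
\label{figure}
\end{center}
\end{figure}

\begin{lem}\label{segments}
Let $F$ be a set of arrows on a nonempty finite set $W$ of consecutive integers. Call $r\in W$ \emph{free} for $F$ if it lies in no segment of $F$.
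\begin{enumerate}
\item[(a)] If $F$ is a binary tree on $W$, then $F$ is noncrossing and its root is free.
\item[(b)] If $F$ is noncrossing, then some element of $W$ is free.
\item[(c)] If $F$ is noncrossing and $r$ is free, then $F$ lies in a binary tree on $W$ with root $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r$ be the root, and let $a$ be the root of the left subtree, if there is one. By induction the segments of that subtree are noncrossing and avoid $a$. They also avoid $r-\frac13$. So each is disjoint from $[a,r-\frac13]$ or lies in its interior. All of these segments lie strictly to the left of $r$. The right side is symmetric.

(b) Let $r$ be the least element of $W$ lying in no segment of a right-pointing arrow of $F$. It exists since $\max W$ is such an element. Suppose that $r$ lies in the segment $J=[b+\frac13,a]$ of a left-pointing arrow. Then $b<r$, so $b$ lies in the segment $K$ of a right-pointing arrow. Both $J$ and $K$ contain $b+\frac13$, while $r\in J\setminus K$ and $b\in K\setminus J$. So they cross, a contradiction.

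(c) We use induction on $|W|$. Every segment lies on one side of $r$. Consider those on the left, and suppose that $L=\{w\in W:w<r\}$ is nonempty. At most one of these arrows has head $r$, since two such segments would share the endpoint $r-\frac13$. The others form a noncrossing set $F_L$ of arrows on $L$.

If $F$ contains an arrow $a\to r$ with $a\in L$, then $a$ is free for $F_L$. Indeed, a segment of $F_L$ containing $a$ would contain exactly one endpoint of $[a,r-\frac13]$ and so would cross it. If there is no such arrow, use (b) to choose $a\in L$ free for $F_L$. By induction, $F_L$ lies in a binary tree on $L$ with root $a$. Do the same on the right, and join the roots to $r$.
\end{proof}

\subsection{Proof of Theorem \ref{pairwise}}

Let $F$ be a pairwise compatible set of edges on $\cQ$.

\smallskip
\underline{Case 1}: $\cQ=\Omega$. By Lemma \ref{recursion}(b), the edge sets of the morphisms $\{V\}\to\Omega$ are the binary trees on $V$. Every object receives a morphism from $\{V\}$. So, by Lemma \ref{edges}(b),(c), the compatible sets on $\Omega$ are exactly the subsets of binary trees. Any two elements of $F$ therefore lie in a binary tree, and $F$ is noncrossing by Lemma \ref{segments}(a). By Lemma \ref{segments}(b),(c), $F$ lies in a binary tree. So it is compatible.

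\smallskip
\underline{Case 2}: $\cQ$ is arbitrary. Choose a morphism $g:\cQ\to\Omega$. By Lemma \ref{edges}(b), any two elements of $E(g)\sqcup\mu_gF$ lie in a set of the form $E(g\circ f')$. By Case 1, there is a morphism $u$ with target $\Omega$ such that
\[
	E(u)=E(g)\sqcup\mu_gF.
\]
By Lemma \ref{edges}(c),(a), we have $u=g\circ f$ for some $f$. Then $\mu_gE(f)=\mu_gF$, so $E(f)=F$. \qed

\section{Cube complexes}

We first prove the general criterion \cite[Proposition 3.5]{Igusa} with one of its three hypotheses deleted. Then we apply it to $\NP(n)$.

\subsection{Cubical categories}

For a morphism $f$ of a category $\cC$, the objects of the \emph{factorization category} $\Fac(f)$ are the triples $(X,g,h)$ with $f=h\circ g$, where $X$ is the middle object. A morphism $(X,g,h)\to(X',g',h')$ is a morphism $\phi:X\to X'$ with $g'=\phi\circ g$ and $h=h'\circ\phi$. Let $\cI^k$ be the poset $\{0<1\}^k$. Its classifying space is the cube $[0,1]^k$. The next definition is Igusa's.

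\begin{defn}\label{cubical}
Let $\cC$ be a small category whose morphisms have nonnegative integer ranks, additive under composition. If $f=h\circ g$, we call $g$ a \emph{first factor} of $f$ when $g$ has rank one, and $h$ a \emph{last factor} of $f$ when $h$ has rank one. The category is \emph{cubical} if the following hold for each morphism $f$, of rank $k$ say.
\begin{enumerate}
\item $\Fac(f)\cong\cI^k$.
\item Distinct factorizations of $f$ have distinct middle objects. Thus $\Fac(f)$ embeds in $\cC$, and $f$ has $k$ distinct first factors and $k$ distinct last factors.
\item $f$ is determined by its source and first factors, and also by its target and last factors.
\end{enumerate}
The \emph{forward link} $\Lk_+(X)$ of an object $X$ is the simplicial complex whose simplices are the sets of first factors of morphisms with source $X$. The \emph{backward link} $\Lk_-(X)$ is formed in the same way from last factors of morphisms with target $X$.
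\end{defn}

\begin{prop}\label{criterion}
If all forward and backward links of a cubical category $\cC$ are flag, then $B\cC$ is a locally $CAT(0)$ cube complex, and each of its components is a $K(\pi,1)$.
\end{prop}

\begin{proof}
Each morphism $f$ gives an embedded cube $B\Fac(f)\subseteq B\cC$. The open simplices in the interior of this cube are the chains running from the least to the greatest element of $\Fac(f)$. These correspond to the sequences of nonidentity morphisms with composite $f$. So every point of $B\cC$ lies in exactly one open cube. The faces of the cube of $f$ are the intervals $[a,b]$ of $\Fac(f)$. If $\phi$ is the unique morphism $a\to b$, then the elements of $[a,b]$ are the factorizations of $\phi$. So this face is identified with the cube of $\phi$ by an isomorphism of posets, which induces an isometry. Thus $B\cC$ is a cube complex.

The simplices of the link of a vertex $X$ are the corners of cubes at $X$. Such a corner is a triple $(X,g,h)$, where $g$ is any morphism with target $X$ and $h$ is any morphism with source $X$. The edges of the cube at this corner are the last factors of $g$ and the first factors of $h$. They are distinct by (2), and they determine the corner by (3). So the link is a simplicial complex, namely the join $\Lk_-(X)\ast\Lk_+(X)$. A join of flag complexes is flag, and Theorem \ref{Gromov} applies.
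\end{proof}

\begin{rem}
The deleted hypothesis says that distinct morphisms $X\to Y$ give nonhomotopic paths in $B\cC$. This is what faithful group functors are used to verify. It serves in \cite{Igusa} to make cubes of the universal cover meet in single faces, which Theorem \ref{Gromov} does not require.

In fact it follows from the other hypotheses. The path of a morphism is the main diagonal of its cube. This is a local geodesic, so it lifts to the unique geodesic between its endpoints in the $CAT(0)$ universal cover \cite[II.1.4]{BH}. Homotopic diagonals therefore have the same midpoint, and that point lies in only one open cube.
\end{rem}

\subsection{The links of $\NP(n)$}

\begin{thm}\label{cat0}
The category $\NP(n)$ is cubical and its forward and backward links are flag. Hence its classifying space is a locally $CAT(0)$ cube complex and a $K(\pi,1)$.
\end{thm}

\begin{proof}
By Proposition \ref{composition}, $\Fac(f)$ is the poset of subsets of the set of inner brackets of $f$. This is condition (1) of Definition \ref{cubical}. The middle object of $f=h\circ g$ is given by the components of the subforest $E(h)\subseteq E(f)$. Different sets of edges of a forest give different partitions into components, so (2) follows from Lemma \ref{edges}(c).

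The first factors of $f$ correspond to its inner brackets. They determine $f$, and $\Lk_+(\cP)$ is flag by the definition of a bracketing. By Lemma \ref{edges}, the last factors of $f$ correspond to its edges, and they also determine $f$. So (3) holds, and $\Lk_-(\cQ)$ is the complex of compatible sets of edges on $\cQ$. This is flag by Theorem \ref{pairwise}.

Finally, $B\NP(n)$ is connected since every object maps to $\Omega$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Fundamental group}

We compose paths from left to right and write $[x,y]=y^{-1}xyx^{-1}$.

\begin{thm}\label{pi1}
The group $\pi_1B\NP(n)$ is the picture group $G(A_{n-1})$. That is, it has generators $x_{ij}$ for $1\le i<j\le n$ and the following defining relations.
\begin{enumerate}
\item $[x_{ij},x_{jk}]=x_{ik}$ whenever $i<j<k$.
\item $[x_{ij},x_{k\ell}]=1$ whenever $\{i,j\}$ and $\{k,\ell\}$ are disjoint and do not cross.
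\end{enumerate}
\end{thm}

\subsection{Cells}

The bracketings of an $m$-element set, ordered by reverse inclusion, form the poset of nonempty faces of a convex polytope of dimension $m-1$, the associahedron \cite{Lee}. So the poset of morphisms with source $\cP$ has as classifying space the barycentric subdivision of a product $K_\cP$ of associahedra. This is a ball of dimension $n-|\cP|$ whose center is the identity of $\cP$.

By Proposition \ref{composition} there is a functor from this poset to $\NP(n)$ which sends $f$ to its target and the inclusion $f\subseteq g\circ f$ to $g$. The induced map $K_\cP\to B\NP(n)$ takes the open simplices in the interior of $K_\cP$ bijectively to the open simplices with first vertex $\cP$. On the face given by $f:\cP\to\cQ$ it restricts to the map $K_\cQ\to B\NP(n)$. So these maps make $B\NP(n)$ a CW complex, with one cell of dimension $n-|\cP|$ for each $\cP$.

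\subsection{Generators and relations}

\begin{proof}[Proof of Theorem \ref{pi1}]
The only $0$-cell is $\Omega$. There is one $1$-cell $x_{ij}$ for each partition whose only nonsingleton part is $\{i<j\}$. We orient it from $\s i(\s j\s)$ to $(\s i\s)j\s$.

There are two kinds of $2$-cells. A partition whose nonsingleton parts are two noncrossing pairs gives a product of two intervals, and hence relation (2). A partition whose only nonsingleton part is $\{i<j<k\}$ gives a pentagon. Its boundary consists of the two paths
\begin{gather*}
\s i(\s j(\s k\s))\xrightarrow{x_{ij}}(\s i\s)j(\s k\s)\xrightarrow{x_{jk}}((\s i\s)j\s)k\s,\\
\s i(\s j(\s k\s))\xrightarrow{x_{jk}}\s i((\s j\s)k\s)\xrightarrow{x_{ik}}(\s i(\s j\s))k\s\xrightarrow{x_{ij}}((\s i\s)j\s)k\s .
\end{gather*}
Each side is labeled by the two-element core of the bracketing common to its ends. So this cell gives $x_{ij}x_{jk}=x_{jk}x_{ik}x_{ij}$, which is relation (1).
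\end{proof}

\section{Relation to binary forests}

It remains to identify $\NP(n)$ with the category in \cite[Section 1]{Igusa}, which has the same objects. We recall its definition as we go. Our edge $A\to B$ is written $B-A$ there.

\subsection{Morphisms}

Let $\cQ$ be a noncrossing partition of $W\subseteq V$. A part $B$ \emph{covers} a part $A$ if $B$ has the smallest support among the other parts whose supports contain $A$. The \emph{parallel sets} of $\cQ$ are the set of maximal parts and, for each part $B$ and each bounded gap of $B$ meeting $W$, the set of parts in that gap which $B$ covers. Each parallel set is ordered from left to right.

Choose a binary tree on each parallel set and, for each set which is covered by a part, add an arrow from its root to that part. Call the result a \emph{cluster tree} on $\cQ$. If $\cP,\cQ$ are noncrossing partitions of $V$ and $\cQ$ refines $\cP$, a \emph{cluster morphism} $\cP\to\cQ$ is a union of cluster trees, one on the restriction of $\cQ$ to each part of $\cP$.

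\begin{prop}\label{same morphisms}
The map $f\mapsto E(f)$ is a bijection from the morphisms $\cP\to\cQ$ of $\NP(n)$ to the cluster morphisms $\cP\to\cQ$.
\end{prop}

\begin{proof}
The map is injective by Lemma \ref{edges}(a). To find its image we treat each part $W$ of $\cP$ separately, so let $\cQ$ be a noncrossing partition of $W$. Fix a maximal part $B$. For each gap $I$ of $B$ meeting $W$, let $\cQ_I$ consist of the parts in $I$.

If $I$ is bounded, the maximal parts of $\cQ_I$ form the parallel set of $\cQ$ which $B$ covers in that gap. If $I$ is unbounded, they are the maximal parts of $\cQ$ on that side of $B$. The other parallel sets of $\cQ_I$ are the parallel sets of $\cQ$ covered by parts in $I$. So a cluster tree on $\cQ$ with root $B$ amounts to a cluster tree on each $\cQ_I$, with its root joined to $B$. By Lemma \ref{recursion}(b), the edge sets of bracketings obey the same recursion.
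\end{proof}

\subsection{Composition}

Let $E(\cQ,\cP)$ be the set of arrows $A\to B$ such that, in the restriction of $\cQ$ to some part of $\cP$, either $B$ covers $A$ or $A,B$ are distinct members of one parallel set. These are exactly the arrows which occur in cluster morphisms $\cP\to\cQ$. Indeed, by Lemma \ref{segments}, any element can be the root of a binary tree and any single arrow lies in one.

Suppose that $\cQ$ refines $\cP$ and that $T:\cQ\to\cR$ is a cluster morphism. Let $E_T(\cR,\cP)$ be the set of $e\in E(\cR,\cP)\setminus T$ such that, for each $t\in T$, some cluster morphism $\cP\to\cR$ contains both $e$ and $t$. Let $\pi$ replace each end of an arrow on $\cR$ by the part of $\cQ$ containing it. In \cite{Igusa} the composite of $S:\cP\to\cQ$ and $T$ is defined to be $T\cup S'$, where $S'\subseteq E_T(\cR,\cP)$ corresponds to $S$ under $\pi$. The next proposition shows both that this makes sense and that it agrees with our composition.

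\begin{prop}\label{same composition}
If $T=E(g)$, then $\pi$ is a bijection $E_T(\cR,\cP)\to E(\cQ,\cP)$ with inverse $\mu_g$. Consequently the composite of the cluster morphisms $E(f)$ and $E(g)$ is $E(g\circ f)$.
\end{prop}

\begin{proof}
By Lemma \ref{edges}(b), $\mu_g$ maps $E(\cQ,\cP)$ into $E_T(\cR,\cP)$, and $\pi\mu_g$ is the identity by definition. To see that $\mu_g$ is onto, let $e\in E_T(\cR,\cP)$. By Theorem \ref{pairwise}, $T\cup\{e\}=E(u)$ for some $u:\cP'\to\cR$. By Lemma \ref{edges}, $u=g\circ h$ and $e=\mu_g(e')$ for some $h:\cP'\to\cQ$ and $e'\in E(h)$. Every edge of $u$ has both ends in one part of $\cP$. So $\cP'$ refines $\cP$ and there is a morphism $h':\cP\to\cP'$. Then $e'\in E(h\circ h')\subseteq E(\cQ,\cP)$, as required. The last assertion is now Lemma \ref{edges}(b).
\end{proof}

By Propositions \ref{same morphisms} and \ref{same composition}, $f\mapsto E(f)$ is a rank-preserving isomorphism from $\NP(n)$ to Igusa's category. Together with Theorems \ref{cat0} and \ref{pi1}, this proves Theorem \ref{main}.

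\begin{thebibliography}{99}

\bibitem{Borve} E.~D. B{\o}rve, \emph{Picture groups and green sequences from the perspective of Ringel--Hall algebras}, arXiv:2608.29960.

\bibitem{BH} M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CN} F. Chapoton and P. Nadeau, \emph{Combinatorics of the categories of noncrossing partitions}, S\'em. Lothar. Combin. 78B (2017), Art. 37.

\bibitem{DJS} M. Davis, T. Januszkiewicz and R. Scott, \emph{Nonpositive curvature of blow-ups}, Selecta Math. (N.S.) 4 (1998), 491--547.

\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{HI} E.~J. Hanson and K. Igusa, \emph{$\tau$-cluster morphism categories and picture groups}, Comm. Algebra 49 (2021), no. 10; arXiv:1809.08989.

\bibitem{Igusa} K. Igusa, \emph{A category of noncrossing partitions}, arXiv:1411.0196.

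\bibitem{IT22} K. Igusa and G. Todorov, \emph{Which cluster morphism categories are CAT(0)}, arXiv:2203.16679.

\bibitem{ITW} K. Igusa, G. Todorov and J. Weyman, \emph{Picture groups of finite type and cohomology in type $A_n$}, arXiv:1609.02636.

\bibitem{IKLPR} A. Ilin, J. Kamnitzer, Y. Li, P. Przytycki and L. Rybnikov, \emph{The moduli space of cactus flower curves and the virtual cactus group}, arXiv:2308.06880.

\bibitem{Kreweras} G. Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972), 333--350.

\bibitem{Leary} I.~J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6 (2013), 251--284.

\bibitem{Lee} C.~W. Lee, \emph{The associahedron and triangulations of the $n$-gon}, European J. Combin. 10 (1989), 551--560.

\bibitem{Loday} J.-L. Loday, \emph{Homotopical syzygies}, Contemp. Math. 265 (2000), 99--127.

\bibitem{ST} D. Speyer and H. Thomas, \emph{Acyclic cluster algebras revisited}, Algebras, quivers and representations, Abel Symp. 8, Springer, 2013, 275--298.

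\end{thebibliography}

\end{document}
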